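\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of relaxation for time elapsed neuron networks with weak connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time elapsed models describe a network of neurons through the distribution of the times since their last spikes. Mischler and Weng proved that this distribution relaxes exponentially fast to a steady state when the connectivity is weak, with or without delay. We give an elementary proof of their theorem, valid for all initial densities and with explicit constants. We place one solution of a transport equation below two given solutions and show that its missing mass obeys a scalar differential inequality. Gr\"onwall's lemma then gives the result. The proof uses no linearization, spectral gap, Doeblin theorem or measure valued solution.
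\end{abstract}

\noindent\textbf{Keywords.} Time elapsed model, renewal equation, delay, weak connectivity, exponential relaxation.

\smallskip
\noindent\textbf{AMS Subject Classification.} 35B40, 35F20, 92B20.

\tableofcontents

\section{Introduction}

A neuron which has just fired is unable, or unlikely, to fire again for some time. Its readiness then depends on how long it has waited and on the input it receives from the other neurons. Time elapsed models keep only these two effects; see \cite{GK,PPS1,PPS2} for the biological background.

Let $f(t,x)\ge0$ be the density at time $t\ge0$ of neurons whose last spike occurred $x\ge0$ units of time earlier. The model is
\begin{subequations}\label{eq:model}
\begin{align}
&\partial_t f+\partial_x f+a(x,\eps m(t))f=0,\qquad f(t,0)=p(t),\quad f(0,x)=f_0(x),\label{eq:f}\\
&p(t)=\int_0^\infty a(x,\eps m(t))f(t,x)\dd x,\qquad
m(t)=\int_{[0,\infty)}p(t-y)\,b(\mathrm dy).\label{eq:pm}
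\end{align}
\end{subequations}
The function $a$ is the firing rate, $\eps\ge0$ is the connectivity, $p$ is the flux of spikes and $m$ is the network activity. The probability measure $b$ is the law of the transmission delay. Two cases are included:

$\bullet$ the \emph{case without delay}, $b=\delta_0$, in which $m=p$;

$\bullet$ the \emph{case with delay}, in which the restriction of $p$ to $(-\infty,0)$ is part of the data. We call that restriction the \emph{past} of the solution.

\smallskip
We write $\langle g\rangle:=\int_0^\infty g\dd x$ and $\|g\|:=\langle|g|\rangle$. The mass $\langle f(t)\rangle$ is conserved, and we take it equal to $1$. A steady state is a pair $(F,M)$, with $F\ge0$ and $M\ge0$, such that
\begin{equation}\label{eq:steady}
F'+a(x,\eps M)F=0,\qquad F(0)=M,\qquad \langle F\rangle=1.
\end{equation}

We assume that $a$ is a Borel function and that, for some positive constants $a_*,a_1,x_0,L$ and all $x,\mu,\nu\ge0$,
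\begin{equation}\label{hyp:a}
a_*\one_{x\ge x_0}\le a(x,\mu)\le a_1,\qquad |a(x,\mu)-a(x,\nu)|\le L|\mu-\nu|.
\end{equation}
On the delay we assume
\begin{equation}\label{hyp:b}
\int e^{\delta y}\,b(\mathrm dy)<\infty\quad\text{for some }\delta>0.
\end{equation}
We set
\begin{equation}\label{def:c}
c:=a_*e^{-a_1x_0}\le a_1,\qquad \eps_0:=\frac{c}{20\,a_1L}.
\end{equation}
By \eqref{hyp:b} and dominated convergence, we can fix $\lambda$ such that
\begin{equation}\label{def:lambda}
0<\lambda\le\frac c2,\qquad \int e^{\lambda y}\,b(\mathrm dy)\le2.
\end{equation}

The first statement identifies the limit.

\begin{theorem}\label{th:SS}
Assume \eqref{hyp:a}. For every $\eps\ge0$, problem \eqref{eq:steady} has a solution $(F_\eps,M_\eps)$ with $0<M_\eps\le a_1$. If $\eps\le\eps_0$, it has no other solution.
\end{theorem}

By a \emph{weak solution} we mean a function $0\le f\in C([0,\infty);L^1(\R_+))$ of mass $1$, together with Borel functions $p,m\ge0$, such that \eqref{eq:f} holds in the sense of distributions on $[0,\infty)^2$ and \eqref{eq:pm} holds for all $t\ge0$. In particular $0\le p(t)\le a_1$ for $t\ge0$. As in \cite{MW}, we do not discuss the existence of weak solutions, for which see \cite{W}. The main result applies to all of them.

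\begin{theorem}\label{th:MR}
Assume \eqref{hyp:a}, \eqref{hyp:b} and $0\le\eps\le\eps_0$. Every weak solution of \eqref{eq:model} whose past takes values in $[0,a_1]$ satisfies
$$
\|f(t)-F_\eps\|\le10\,e^{-\lambda t},\qquad\forall\,t\ge0.
$$
\end{theorem}

This contains the main theorem of Mischler and Weng \cite[Theorem~1.2]{MW}. They take $a\in W^{2,\infty}(\R_+^2)$, nonnegative and nondecreasing in both variables, with $a_0:=\lim_{x\to\infty}a(x,0)>0$. Such a rate satisfies \eqref{hyp:a} with $a_*=a_0/2$ and $x_0$ large. Their delay is $\delta_0$ or a density with $\int e^{\delta y}(b+|b'|)\dd y<\infty$, so \eqref{hyp:b} holds. Their condition $\|f_0-F_\eps\|\le\eta/\eps$ is not needed here. They leave the past implicit in their statement. The usual choices, $p=0$ and $p=M_\eps$, take values in $[0,a_1]$, and unbounded pasts are treated in Remark~\ref{rem:past}.

\smallskip
Relaxation for weak connectivity was first obtained by Pakdaman, Perthame and Salort \cite{PPS1,PPS2}, for step function rates. The proof in \cite{MW}, and its extension in \cite{MQW}, rest on Weyl and spectral mapping theorems for semigroups. Ca\~nizo and Yolda\c{s} \cite{CY} replaced these by Doeblin's theorem in the case without delay; see also Gabriel \cite{G} for the linear equation.

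The simplest earlier proof known to us in the case with delay is due to C\'aceres, Ca\~nizo and Torres \cite{CCT}. They already assume only \eqref{hyp:a} on the rate and allow arbitrary initial data, so the novelty of the present paper lies in the proof. Their argument has three ingredients: the spectral gap of the linear equation, which they quote; Duhamel's formula in a space of measures, where the perturbation of the boundary condition is a Dirac mass; and comparison principles for Volterra inequalities. It also yields rates close to the linear spectral gap and covers algebraic delay kernels, which we do not attempt.

Closest in spirit to our argument is that of Perthame, Rieutord and Salort \cite[Section~3]{PRS}. For a discrete delay, they derive a differential inequality for $\|f-F_\eps\|$ directly from the equation. They need $\inf a>0$. This excludes a refractory period, which \cite{MW} allows.

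\smallskip
Our proof obtains a direct differential inequality in spite of the refractory period. We split two solutions as $f_i=\phi+r_i$, with a common part $\phi$ and two nonnegative remainders of equal mass $w$. A fraction at least $e^{-a_1x_0}$ of each remainder survives from time $t-x_0$ to time $t$. It is then older than $x_0$, so it fires at rate at least $a_*$. Hence both remainders send a flux at least $c\,w(t-x_0)$ to age $0$, where it joins the common part. This gives
$$
w'(t)\le-c\,w(t-x_0)+\eps L\,|m_1(t)-m_2(t)|,\qquad t\ge x_0,
$$
and what remains is a scalar computation, the same for every $b$.

The common part is an analytic form of the classical coupling idea, which goes back to Doeblin (see \cite{L}). The survival bound is also known: it is used in \cite[Section~2]{MQW} to bound $p$ from below, and similar bounds give the Doeblin condition in \cite{G,CY}. Our contribution is to apply it to the remainders of two nonlinear solutions, which makes a separate linear theory unnecessary.

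\smallskip
Section~\ref{sec:any} constructs the steady state and proves the differential inequality, for any connectivity. Section~\ref{sec:weak} uses $\eps\le\eps_0$ to complete the proofs of both theorems.

\section{Arbitrary connectivity regime}\label{sec:any}

\subsection{The stationary problem}

\begin{proof}[Proof of Theorem~\ref{th:SS}, existence]
Let $A(x,\mu):=\int_0^xa(y,\mu)\dd y$. Problem \eqref{eq:steady} is equivalent to
$$
F(x)=Me^{-A(x,\eps M)},\qquad \Phi(M):=M\int_0^\infty e^{-A(x,\eps M)}\dd x=1.
$$
Since $a_*(x-x_0)\le A(x,\mu)\le a_1x$, the function $\Phi$ is continuous and $\Phi(0)=0<1\le\Phi(a_1)$. Hence $\Phi(M_\eps)=1$ for some $M_\eps\in(0,a_1]$.
\end{proof}

Integrating \eqref{eq:steady} gives $M=\langle a(\cdot,\eps M)F\rangle$. So every steady state is a weak solution for every $b$, with $m=M$ and with $p=M$ on all of $\R$.

\subsection{Transport equation and common part of two solutions}

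We recall the method of characteristics. Let $k(t,x)\ge0$ and $q(t)\ge0$ be bounded Borel functions and let $0\le u_0\in L^1(\R_+)$. The problem
$$
\partial_tu+\partial_xu+ku=0,\qquad u(t,0)=q(t),\qquad u(0,x)=u_0(x)
$$
has exactly one weak solution in $C([0,\infty);L^1(\R_+))$, namely
\begin{equation}\label{eq:char}
u(t,x)=\bigl(u_0(x-t)\one_{x\ge t}+q(t-x)\one_{x<t}\bigr)
\exp\Bigl(-\int_0^{\min(t,x)}k(t-s,x-s)\dd s\Bigr).
\end{equation}
Integrating the equation along the lines $x-t=\text{const}$, and then in $x$, gives the mass balance
\begin{equation}\label{eq:mass}
\frac{\mathrm d}{\mathrm dt}\langle u\rangle=q-\langle ku\rangle.
\end{equation}
Weak solutions are always represented by \eqref{eq:char}.

Let $(f_i,p_i,m_i)$, $i=1,2$, be two weak solutions of \eqref{eq:model}, and let $k_i(t,x):=a(x,\eps m_i(t))$. Their \emph{common part} $\phi$ is the function given by \eqref{eq:char} with
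$$
k:=\max(k_1,k_2),\qquad q:=\min(p_1,p_2),\qquad u_0:=\min\bigl(f_1(0),f_2(0)\bigr).
$$
We set
$$
w(t):=1-\langle\phi(t)\rangle,\qquad h(t):=\bigl\langle|k_1-k_2|\,\phi\bigr\rangle(t).
$$

\begin{lemma}\label{lem:key}
For all $t\ge0$,
\begin{equation}\label{eq:control}
\|f_1(t)-f_2(t)\|\le2w(t),\qquad |p_1(t)-p_2(t)|\le a_1w(t)+h(t),
\end{equation}
and the first inequality is an equality at $t=0$. The function $w$ is Lipschitz and, for almost every $t\ge0$,
\begin{equation}\label{eq:key}
w'(t)\le h(t)-c\,w(t-x_0)\,\one_{t\ge x_0}.
\end{equation}
\end{lemma}

\begin{proof}
\textsl{Step 1. The remainders.} The function $\phi$ has smaller data and a larger rate than $f_i$. By \eqref{eq:char}, the remainder $r_i:=f_i-\phi$ is therefore nonnegative, and its mass is $w$. Thus $\|f_1-f_2\|=\|r_1-r_2\|\le2w$, with equality at $t=0$ because $r_1r_2=0$ there. Next,
\begin{equation}\label{eq:split}
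p_i=\langle k_i\phi\rangle+\langle k_ir_i\rangle,\qquad 0\le\langle k_ir_i\rangle\le a_1w,
\end{equation}
which gives the second inequality in \eqref{eq:control}.

\smallskip\noindent
\textsl{Step 2. Both remainders fire.} Let $t,x\ge x_0$ and
$$
\theta_i:=\exp\Bigl(-\int_0^{x_0}k_i(t-s,x-s)\dd s\Bigr)\ge e^{-a_1x_0}.
$$
By \eqref{eq:char} and $k\ge k_i$,
$$
f_i(t,x)=\theta_i\,f_i(t-x_0,x-x_0),\qquad \phi(t,x)\le\theta_i\,\phi(t-x_0,x-x_0).
$$
Subtracting, we get $r_i(t,x)\ge e^{-a_1x_0}r_i(t-x_0,x-x_0)$. We multiply by $k_i(t,x)\ge a_*$ and integrate over $x\ge x_0$. This yields
$$
\langle k_ir_i\rangle(t)\ge c\,w(t-x_0),\qquad t\ge x_0,\quad i=1,2.
$$
On the other hand, \eqref{eq:mass} and \eqref{eq:split} show that $w$ is Lipschitz, with
$$
w'=\langle k\phi\rangle-\min(p_1,p_2)=\max_{i=1,2}\Bigl\{\langle(k-k_i)\phi\rangle-\langle k_ir_i\rangle\Bigr\}.
$$
Since $k-k_i\le|k_1-k_2|$, inequality \eqref{eq:key} follows.
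\end{proof}

\section{Weak connectivity regime -- nonlinear exponential stability}\label{sec:weak}

We measure the distance between the data of two solutions by
$$
d:=\|f_1(0)-f_2(0)\|,\qquad
R:=\sup_{t\ge0}\,e^{\lambda t}\int_{(t,\infty)}|p_1-p_2|(t-y)\,b(\mathrm dy).
$$
The number $R$ involves only the two pasts. It vanishes when $b=\delta_0$, and \eqref{def:lambda} gives $R\le2\sup_{s<0}|p_1(s)-p_2(s)|$.

\begin{theorem}\label{th:two}
Assume \eqref{hyp:a}, \eqref{hyp:b} and $0\le\eps\le\eps_0$. Any two weak solutions with $R<\infty$ satisfy
$$
\|f_1(t)-f_2(t)\|\le\Bigl(4d+\frac R{a_1}\Bigr)e^{-\lambda t},\qquad\forall\,t\ge0.
$$
\end{theorem}

\begin{proof}
Fix $\tau>0$ and let
$$
K:=\sup_{0\le t\le\tau}e^{\lambda t}h(t),
$$
which is finite because $h\le a_1$. Throughout the proof, $0\le t\le\tau$.

\smallskip\noindent
\textsl{Step 1. Bound on $w$ in terms of $K$.} Recall that $ze^{-z}\le1/e$ for $z\ge0$, and that $\lambda\le a_1/2$. Hence
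$$
cx_0\le a_1x_0e^{-a_1x_0}\le\frac1e,\qquad
cx_0e^{\lambda x_0}\le a_1x_0e^{-a_1x_0/2}\le1.
$$
By \eqref{eq:key} we have $w'\le h$. Integrating this from $(t-x_0)_+$ to $t$ gives
$$
c\,w(t)\le c\,w\bigl((t-x_0)_+\bigr)+cx_0e^{\lambda x_0}Ke^{-\lambda t}
\le c\,w\bigl((t-x_0)_+\bigr)+Ke^{-\lambda t}.
$$
Adding this to \eqref{eq:key} removes the shift in time:
$$
w'(t)+c\,w(t)\le c\,w(0)\one_{t<x_0}+2Ke^{-\lambda t}.
$$
We multiply by $e^{ct}$ and integrate. Since $w(0)=d/2$, $e^{cx_0}\le2$ and $c-\lambda\ge c/2$, we obtain
\begin{equation}\label{eq:w}
w(t)\le e^{cx_0}w(0)\,e^{-ct}+\frac{2K}{c-\lambda}\,e^{-\lambda t}\le\Bigl(d+\frac{4K}c\Bigr)e^{-\lambda t}.
\end{equation}

\smallskip\noindent
\textsl{Step 2. Bound on $K$.} By \eqref{eq:control}, \eqref{eq:w} and $c\le a_1$,
$$
|p_1-p_2|(t)\le a_1\Bigl(d+\frac{5K}c\Bigr)e^{-\lambda t}.
$$
We split the integral defining $m_1-m_2$ into $y\le t$ and $y>t$. Using \eqref{def:lambda} on the first part and the definition of $R$ on the second, we find
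$$
|m_1-m_2|(t)\le\Bigl(2a_1d+\frac{10\,a_1K}c+R\Bigr)e^{-\lambda t}.
$$
Since $\langle\phi\rangle\le1$, assumption \eqref{hyp:a} gives
\begin{equation}\label{eq:h}
h(t)\le\eps L\,|m_1-m_2|(t).
\end{equation}
As $\eps L\le c/(20a_1)$, it follows that
$$
K\le\frac{cd}{10}+\frac K2+\frac{cR}{20a_1},\qquad\text{that is,}\qquad \frac Kc\le\frac d5+\frac R{10a_1}.
$$
Inserting this in \eqref{eq:w} gives $2w(t)\le(4d+R/a_1)e^{-\lambda t}$. Since $\tau$ is arbitrary, \eqref{eq:control} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SS}, uniqueness]
Apply Theorem~\ref{th:two} with $b=\delta_0$ to two steady states and let $t\to\infty$. Their densities coincide, hence so do the values $M=F(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:MR}]
Apply Theorem~\ref{th:two} to $f_1=f$ and $f_2=F_\eps$. We have $d\le2$. Both pasts take values in $[0,a_1]$, so $R\le2a_1$. Therefore $4d+R/a_1\le10$.
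\end{proof}

\begin{remark}\label{rem:past}\rm
The phase space used in \cite[Section~3]{MW} allows any past for which $v_0(y):=p(-y)-M_\eps$ belongs to $L^1(e^{-\delta y}\mathrm dy)$. Theorem~\ref{th:two} covers these too. The assumption on $b$ in \cite{MW} gives $b(y)\le Be^{-\delta y}$ with $B:=\int e^{\delta y}|b'|\dd y$. Choosing $\lambda\le\delta$, we get $R\le B\int_0^\infty|v_0(y)|e^{-\delta y}\dd y$. Also, the case $d=R=0$ of Theorem~\ref{th:two} shows that the weak solution with given data is unique.
\end{remark}

\begin{remark}\rm
Theorems~\ref{th:SS} and~\ref{th:MR} also hold for the step rates $a(x,\mu)=\one_{x>\sigma(\mu)}$ studied in \cite{PPS1,PPS2,MQW}, where $\sigma\ge0$ is bounded and $L$-Lipschitz. Take $a_*=a_1=1$ and $x_0>\sup\sigma$. The Lipschitz bound in \eqref{hyp:a} was used only for the continuity of $A$ in $\mu$ and for \eqref{eq:h}. The first is clear, since $A(x,\mu)=(x-\sigma(\mu))_+$. The second is needed only when $f_2$ is a steady state. In that case $\phi\le f_2\le1$, so that $h\le|\sigma(\eps m_1)-\sigma(\eps m_2)|\le\eps L|m_1-m_2|$.
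\end{remark}

\end{document}
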